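# Emptying thresholds for overfitted Gaussian mixtures with a shared covariance matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse Bayesian mixtures use more components than needed and rely on a symmetric Dirichlet prior to empty the surplus ones. The usual rule keeps the Dirichlet parameter below half the dimension of the component-specific parameter. The theorem behind this rule does not cover Gaussian mixtures with a shared, unknown covariance matrix. We determine exactly when the rule holds for this model: with $K$ true and $L>K$ fitted components in dimension $d$, the threshold is $d/2$ if and only if $L\le 2K+(K-2)d$. In every dimension, the threshold tends to zero as $L$ grows. For univariate data, we derive the learning coefficient and the threshold for all $K$, $L$ and Dirichlet parameters. The formula reveals a third posterior regime between emptying and merging, in which exactly $L-2K+1$ weights vanish at the rate $n^{-1/6}$.

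## 1 Introduction

Choosing the number of components is a central difficulty in model-based clustering. A popular Bayesian strategy is to overfit the mixture and let the prior on the weights remove what is superfluous (van Havre et al., 2015; Malsiner-Walli et al., 2016). Its justification is due to Rousseau and Mengersen (2011). Under regularity and strong identifiability conditions, they showed that the surplus weight is at most $n^{-1/2+o(1)}$ when the Dirichlet parameter is below $\zeta/2$, where $\zeta$ is the dimension of the component-specific parameter. Above $\zeta/2$, this emptying fails. Ascolani (2026) recently obtained related results for Dirichlet process location mixtures.

The question is closely tied to the marginal likelihood, whose leading penalty is the *learning coefficient* times $\log n$ (Watanabe, 2009). This coefficient is the input of the singular information criterion of Drton and Plummer (2017). For Gaussian mixtures, it is usually replaced by upper bounds in the spirit of Yamazaki and Watanabe (2003). The exact calculations of Aoyagi (2010) assume a known variance.

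Both theories leave out the Gaussian mixture with a shared, unknown covariance. Here a decrease in the covariance can be offset by spreading several means around each true mean, so strong identifiability fails (cf. Ho and Nguyen, 2016). The consequences for frequentist inference have been studied by Lindsay (1989), Kasahara and Shimotsu (2019), Wu and Yang (2020) and Bui (2026). The preprint arXiv:2612.46005 shows how the allocation of fitted components to true ones limits the error in the covariance. These works concern estimation and testing, and do not measure the prior mass of the competing configurations. To our knowledge, the emptying threshold and the learning coefficient of the overfitted model have remained open.

We characterize, in every dimension, when the usual threshold is correct, and we obtain the whole univariate phase diagram. Our arguments borrow the moment-matrix and Gauss quadrature viewpoint of Lindsay (1989) and Wu and Yang (2020). The passage from prior mass to posterior behavior follows the standard scheme used by Rousseau and Mengersen (2011).

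Section 2 introduces the model and states the results. Section 3 discusses their scope. All proofs are in the Supplementary Material.

## 2 Overfitted mixtures with a shared covariance

Let $\phi_\Sigma$ be the $N_d(0,\Sigma)$ density. We fit $f_\theta$ to $n$ independent observations from $f_0$, where
$$
f_\theta(y)=\sum_{l=1}^L\omega_l\,\phi_\Sigma(y-\mu_l),\qquad f_0(y)=\sum_{k=1}^K\pi_k\,\phi_{\Sigma_0}(y-\nu_k).
$$
The $\pi_k$ are positive, the $\nu_k$ are distinct, and $r=L-K\ge1$.

Under the prior $\Pi$, we have $\omega\sim\mathrm{Dirichlet}_L(\alpha,\dots,\alpha)$. Independently, $(\mu_1,\dots,\mu_L,\Sigma)$ has a density bounded above and away from zero on $\mathcal M^L\times\mathcal S$. Here $\mathcal M\subset\mathbb R^d$ is compact and $\mathcal S$ is a compact set of positive definite matrices. Their interiors contain the $\nu_k$ and $\Sigma_0$, respectively.

Let $W$ be the sum of the $r$ smallest weights. We say that the posterior

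- *empties* if $\Pi(W>n^{-1/2+\eta}\mid\text{data})\to0$ in probability for every $\eta>0$;
- *fails to empty* if $\Pi(W\le n^{-1/2+\eta}\mid\text{data})\to0$ in probability for some $\eta>0$.

A quantity is $n^{c+o(1)}$ *under the posterior* if, for every $\eta>0$, the posterior probability that it lies in $[n^{c-\eta},n^{c+\eta}]$ tends to one in probability.

Let $D=K-1+Kd+d(d+1)/2$ be the dimension of the true model. We define the cost $e(\alpha)$ of the surplus components by
$$
\Pi\{\mathrm{KL}(f_0,f_\theta)\le\varepsilon^2\}=\varepsilon^{D+e(\alpha)+o(1)},\qquad\varepsilon\to0 .
$$
The statement $e(\alpha)\le x$ means that this mass is at least $\varepsilon^{D+x+o(1)}$. The learning coefficient is $\lambda=(D+e(\alpha))/2$. By Lemma A.2, the marginal likelihood divided by the true likelihood is $n^{-\lambda+o_P(1)}$.

### 2.1 Range of validity of the usual rule

Only the mean is component-specific, so the usual rule reads $\alpha<d/2$.

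**Theorem 2.1.** *Let $\kappa=K+(K-2)d$.*

1. *If $r\le\kappa$, then $e(\alpha)=r\min(\alpha,d/2)$. The posterior empties for $\alpha<d/2$ and fails to empty for $\alpha>d/2$.*
2. *For every integer $0\le q\le\min(d,r/K)$,*
$$
e(\alpha)\le \frac{rd}2-\frac{q(r-\kappa+1-q)}6 .
$$
*In particular, if $r>\kappa$, the posterior fails to empty for every $\alpha>d/2-(r-\kappa)/(6r)$. If $K=1$, it fails to empty for every $\alpha>d/3$.*
3. *If $r\ge KJ^{d+1}$ for an integer $J\ge2$, the posterior fails to empty for every $\alpha>(d+1)/J$.*

The rule is therefore correct if and only if $L\le 2K+(K-2)d$. With one true component it is never correct. With two, it breaks down at $L=5$ in every dimension.

The mechanism is collective. The covariance can shrink only if all true components split at once, with matching spreads. Matching has a cost that depends on $K$ and $d$, whereas each surplus component gains prior mass from the extra room.

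### 2.2 The univariate phase diagram

For $d=1$, define
$$
\gamma_J=\frac{r+K+2}{J}+\frac{K(J-3)}2-1,\qquad \gamma=\min_{J=2,3,\dots}\gamma_J ,
$$
and
$$
\tau(\alpha)=\frac{r+3K-2}{6}+\frac{\alpha\,(r-K+1)}3\quad\text{if } r\ge2K,\qquad \tau(\alpha)=\infty\quad\text{otherwise}.
$$

**Theorem 2.2.** *If $d=1$, then for all $K$, $L>K$ and $\alpha>0$,*
$$
e(\alpha)=\min\{r\alpha,\ \tau(\alpha),\ \gamma\},\qquad \lambda=K+e(\alpha)/2 .
$$

Each term corresponds to a different posterior regime.

**Theorem 2.3.** *Let $d=1$ and*
$$
\alpha^*=\min\Big\{\frac\gamma r,\ \frac{r+3K-2}{4r+2K-2}\Big\}.
$$

1. *The posterior empties for $\alpha<\alpha^*$ and fails to empty for $\alpha>\alpha^*$.*
2. *Suppose $\tau(\alpha)<\min(r\alpha,\gamma)$. Under the posterior, $r-K+1$ weights are $n^{-1/6+o(1)}$ and the other $2K-1$ are $n^{o(1)}$. The components with small weights lie at distance $n^{-1/12+o(1)}$ from one and the same true mean, and $\Sigma_0-\Sigma=n^{-1/3+o(1)}$.*
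3. *Suppose $\gamma<\min(r\alpha,\tau(\alpha))$. Under the posterior, all weights are $n^{o(1)}$.*

For example, take $K=2$ and $L=10$. The posterior empties for $\alpha<6/17$ and keeps all ten components for $\alpha>3/7$. In between, it keeps three large weights and seven of order $n^{-1/6}$. This intermediate regime never occurs for $K=1$. Table 1 gives further values. For fixed $K$ and $r\to\infty$, we have $\alpha^*\sim\sqrt{2K/r}$.

| | $L=5$ | $L=10$ | $L=20$ | $L=50$ |
|---|---|---|---|---|
| $K=1$ | 0.313 | 0.267 | 0.218 | 0.157 |
| $K=2$ | 0.444 | 0.353† | 0.297† | 0.217 |
| $K=3$ | 0.500 | 0.429 | 0.333† | 0.259 |
| $K=5$ | – | 0.500 | 0.412† | 0.309† |

*Table 1: The threshold $\alpha^*$ for $d=1$. The usual rule gives $0.5$. A dagger indicates that the intermediate regime occurs.*

## 3 Discussion

When the covariance is shared, the Dirichlet parameter cannot be chosen from the dimension alone. No fixed value guarantees emptying for all $L$. For univariate data, Theorem 2.3 gives the exact replacement for the usual rule, and Theorem 2.2 gives the exact penalty for singular information criteria.

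Some questions remain open. For $d\ge2$ and $r>\kappa$, we show that emptying fails below $d/2$, but we do not compute the threshold. We also do not determine logarithmic factors, or the posterior on the boundaries between regimes. Finally, our proofs use compact parameter sets.

# Supplementary Material

Constants, including those in $\lesssim$ and $\asymp$, do not depend on $\theta$, $\varepsilon$ or $n$. After a linear change of variables, we may assume $\Sigma_0=I$.

## A Reduction to a moment problem

### A.1 An equivalent distance

Put $\Delta=I-\Sigma$. Assign each $\mu_l$ to its nearest true mean $\nu_k$, breaking ties by index. This defines clusters $C_1,\dots,C_K$ and displacements $\delta_l=\mu_l-\nu_k$.

Define $g_\beta$ by $e^{x^\top\Delta x/2}=\sum_\beta g_\beta(\Delta)x^\beta/\beta!$. For $\Delta\succeq0$, these are the moments of $N(0,\Delta)$. Set
$$
R(\theta)=\max\Big\{\|\Delta\|^L,\ \sum_l\omega_l|\delta_l|^{2L},\ \max_{k,\,|\beta|<2L}\Big|\sum_{l\in C_k}\omega_l\delta_l^\beta-\pi_kg_\beta(\Delta)\Big|\Big\},
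$$
and let $\rho(\theta)=\max_{|\beta|\le N}|\int y^\beta(f_\theta-f_0)|$.

**Lemma A.1.** *For a sufficiently large fixed $N$, we have $R\lesssim\rho\lesssim\mathrm{KL}(f_0,f_\theta)^{1/2}$. When $R$ is small, $\mathrm{KL}(f_0,f_\theta)\le\int(f_\theta-f_0)^2/f_\theta\lesssim R^2$.*

*Proof.* By Cauchy–Schwarz, $\rho$ is at most a constant times the Hellinger distance, hence $\rho\lesssim\mathrm{KL}^{1/2}$.

Let $G$ and $G_0$ be the fitted and true laws of the means. For symmetric $A$, let $E_A=\exp(\frac12\sum A_{ij}\partial_i\partial_j)$ act on polynomials. Let $P$ have degree at most $N$ and bounded coefficients. Integrating $E_{-\Sigma}P$, and then $E_{-I}P$, against $f_\theta-f_0$ gives
$$
\int P\,dG=\int E_\Delta P\,dG_0+O(\rho),\qquad \int P\,dG_0=\int E_{-\Delta}P\,dG+O(\rho).\tag{1}
$$

Let $v$ be a unit eigenvector of $\Delta$ whose eigenvalue $u$ satisfies $|u|=\|\Delta\|$. By Hermite expansion, a monic polynomial $h$ of degree $m$ satisfies $\mathbb E\,h(x+\sqrt{|u|}Z)^2\ge m!\,|u|^m$, where $Z$ is standard normal.

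- If $u>0$, the first identity in (1) with $P=\prod_l(v^\top(x-\mu_l))^2$ gives $u^L\lesssim\rho$.
- If $u<0$, the second identity with $P=\prod_k(v^\top(x-\nu_k))^2$ gives $|u|^K\lesssim\rho$.

In both cases $\|\Delta\|^L\lesssim\rho$.

Next take $P=\prod_k|x-\nu_k|^{2L}$. Then $P(\mu_l)\gtrsim|\delta_l|^{2L}$ and $E_\Delta P(\nu_k)=O(\|\Delta\|^L)$, so $\sum_l\omega_l|\delta_l|^{2L}\lesssim\rho$.

Finally, take $P$ whose Taylor polynomial of degree $2L-1$ is $(x-\nu_k)^\beta$ at $\nu_k$ and zero at the other true means. Then (1) and the two preceding bounds control the remaining terms of $R$.

For the converse, assume $\|\Delta\|\le1/10$. Expand $\phi_\Sigma(y-\nu_k-\delta_l)$ in $\delta_l$ to degree $2L-1$. Using the heat equation, also write
$$
\phi_{\Sigma+\Delta}=\sum_{|\beta|<2L}g_\beta(\Delta)\,\partial^\beta\phi_\Sigma/\beta!+\text{remainder}.
$$
The remainder is $O(\|\Delta\|^L)$ times derivatives of order $2L$ of Gaussian densities with covariance between $0.9I$ and $1.1I$. Since $g_\beta=0$ for odd $|\beta|$, subtracting the two expansions gives $|f_\theta-f_0|\lesssim R\,e^{-0.4|y|^2}$. Also $f_\theta\gtrsim e^{-0.6|y|^2}$, and the integral bound follows. ∎

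### A.2 Unnormalized weights

Extend $R$ to $\omega\in(0,2]^L$. Let $\Omega_\varepsilon=\{R\le\varepsilon\}$ and $dQ_\alpha=\prod_l\omega_l^{\alpha-1}\,d\omega\,d\mu\,d\Sigma$.

On $\Omega_\varepsilon$ the total weight is $1+O(\varepsilon)$, and rescaling $\omega$ by $1+O(\varepsilon)$ changes $R$ by $O(\varepsilon)$. Integrating over the total weight shows that $\Pi(R\le\varepsilon)$ and $\varepsilon^{-1}Q_\alpha(\Omega_\varepsilon)$ bound each other, up to constant factors in the measure and in $\varepsilon$. The same holds after imposing conditions on the orders of magnitude of the parameters. Thus $e(\alpha)$ is determined by
$$
Q_\alpha(\Omega_\varepsilon)=\varepsilon^{1+D+e(\alpha)+o(1)}.
$$

We use three facts repeatedly.

**(F1)** On $\Omega_\varepsilon$, each cluster contains a *leading* component, whose weight is $\asymp1$.

**(F2)** Moving a weight within $(0,2\varepsilon]$ changes $R$ by $O(\varepsilon)$. By Fubini's theorem, in upper bounds we may therefore replace any weight below $\varepsilon$ by one in $[\varepsilon,2\varepsilon]$, at the cost of constant factors. For the same reason,
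$$
Q_\alpha(\Omega_\varepsilon\cap\{\omega_l\le\varepsilon^{1+\eta}\})\lesssim\varepsilon^{\alpha\eta}\,Q_\alpha(\Omega_{C\varepsilon}).
$$

**(F3)** $e(\alpha)\le r\alpha$. To see this, take $r$ weights below $\varepsilon$, and keep the other $K$ components and $\Sigma$ within $\varepsilon$ of the truth.

### A.3 From prior mass to the posterior

Let $Z_n=\int\prod_i(f_\theta/f_0)(Y_i)\,d\Pi$.

**Lemma A.2.** *Suppose $e(\alpha)\le x$. If sets $B_n$ satisfy*
$$
\Pi(B_n\cap\{R\le n^{-1/2+\xi}\})\lesssim n^{-(D+x)/2-c}
$$
*for some $\xi,c>0$, then $\Pi(B_n\mid\text{data})\to0$ in probability. If $e(\alpha)=x$, then $Z_n=n^{-(D+x)/2+o_P(1)}$.*

*Proof.* On $A_n=\{R\le n^{-1/2}\}$, Lemma A.1 gives $\mathbb E_0\prod_i(f_0/f_\theta)(Y_i)\le(1+C/n)^n$. By Jensen's and Markov's inequalities, $Z_n\ge\Pi(A_n)/\log n$ with probability tending to one.

Let $T_n$ be the event that all empirical moments of order at most $N$ are within $n^{-1/2+\xi/2}$ of those of $f_0$. Then $P_0(T_n)\to1$. If $R(\theta)>n^{-1/2+\xi}$, then $\rho(\theta)\gtrsim n^{-1/2+\xi}$. The Marcinkiewicz–Zygmund and Markov inequalities then give $P_\theta(T_n)=O(n^{-p})$ for every $p$, uniformly in such $\theta$. Hence
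$$
\mathbb E_0\Big[1_{T_n}\int_{B_n}\prod_i\frac{f_\theta}{f_0}(Y_i)\,d\Pi\Big]\le\Pi(B_n\cap\{R\le n^{-1/2+\xi}\})+O(n^{-p}).
$$
Markov's inequality gives the first claim. For the second, take $B_n$ to be the whole space and let $\xi\downarrow0$. ∎

**Lemma A.3.**

1. *If $e(\alpha)\le x<r\alpha$, the posterior fails to empty.*
2. *If $e(\alpha)=r\alpha$ and $e(\alpha')=r\alpha'$ for some $\alpha'>\alpha$, the posterior empties.*
3. *If $e(\alpha)=e(\alpha')$ for some $\alpha'<\alpha$, all weights are $n^{o(1)}$ under the posterior.*

*Proof.* Put $\varepsilon=n^{-1/2+\xi}$. In each case we apply Lemma A.2 with $\xi$ small.

(1) Suppose $W\le\varepsilon$ and $R\le\varepsilon$. By (F1), each cluster has exactly one of the $K$ largest weights. The constraints of orders $0$, $1$ and $2$ put these components and $\Sigma$ within $O(\varepsilon)$ of the truth. The prior mass of this set is $O(\varepsilon^{D+r\alpha})$.

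(2) By (F2), we may discard the points with a weight below $\varepsilon^{1+\eta/r}$. At the remaining points of $\Omega_\varepsilon$, the condition $W>n^{-1/2+\eta}$ and (F1) imply $\prod_l\omega_l\gtrsim\varepsilon^rn^{\eta/2-\xi}$. Since $dQ_\alpha=(\prod_l\omega_l)^{\alpha-\alpha'}dQ_{\alpha'}$, their $Q_\alpha$-measure is at most
$$
\varepsilon^{1+D+r\alpha+o(1)}\,n^{-(\eta/2-\xi)(\alpha'-\alpha)}.
$$

(3) We have $Q_\alpha(\Omega_\varepsilon\cap\{\omega_l\le n^{-\eta}\})\lesssim n^{-\eta(\alpha-\alpha')}Q_{\alpha'}(\Omega_\varepsilon)$. ∎

## B Proofs for general dimension

### B.1 The second-moment constraints

Let $\Delta$ have eigenvalues $u_1\ge\dots\ge u_d$, and put $t_j=\max(u_j,\varepsilon)^{1/2}$.

**Lemma B.1.** *For fixed $A$ and $m\ge0$, the set of $Z\in\mathbb R^{d\times m}$ with $\|ZZ^\top-\Delta\|\le A\varepsilon$ has volume*
$$
\lesssim\varepsilon^{d(d+1)/2}\prod_{j}t_j^{\,m-d-1}.
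$$
*Conversely, suppose that for some $q\le\min(m,d)$ we have $u_j\ge\varepsilon^{2/3}$ for $j\le q$ and $0\le u_j\le\varepsilon$ for $j>q$. Then $ZZ^\top=\Delta+O(\varepsilon)$ on a set whose volume has this order.*

*Proof.* Work in an eigenbasis of $\Delta$, and choose the rows $z_1,\dots,z_d$ in turn. For the upper bound, let $q$ count the eigenvalues above $A'\varepsilon$, with $A'$ large. The first $q$ rows are nearly orthogonal and have lengths $\asymp t_j$. In particular, the set is empty unless $q\le m$.

For $j\le q$, the inner products with earlier rows confine the projection of $z_j$ on their span to a set of volume $\asymp\prod_{i<j}(\varepsilon/t_i)$. This projection is small compared with $t_j$. The orthogonal part lies in a shell in dimension $m-j+1$, of radius $\asymp t_j$ and thickness $\asymp\varepsilon/t_j$. Row $j$ therefore contributes
$$
t_j^{\,m-j}\prod_{i\le j}(\varepsilon/t_i).
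$$

For $j>q$, we have $|z_j|\lesssim\sqrt\varepsilon$. The row contributes $\varepsilon^{(m-q)/2}\prod_{i\le q}(\varepsilon/t_i)$, which has the same order as the last display. Multiplying over $j$ gives the bound.

For the converse, choose the rows in these same sets. All entries of $ZZ^\top-\Delta$ are then $O(\varepsilon)$. ∎

### B.2 Proof of parts 1 and 2 of Theorem 2.1

Consider a cluster with leading component $(\omega_0,\delta_0)$ and $m$ other components. The constraints of orders $0$ and $1$ confine $\omega_0$ to an interval of length $\asymp\varepsilon$. They confine $\delta_0$ to a ball of radius $\asymp\varepsilon$ around $-\omega_0^{-1}\sum_{l\ne0}\omega_l\delta_l$.

Let $Y$ have columns $\sqrt{\omega_l}\,\delta_l$ and let $v=(\sqrt{\omega_l})_l$, for $l\neq0$. Put
$$
Z=\pi_k^{-1/2}\,Y\,(I+vv^\top/\omega_0)^{1/2}.
$$
The constraints of order $2$ become $ZZ^\top=\Delta+O(\varepsilon)$, and $\prod_{l\ne0}d\delta_l\asymp\prod_{l\ne0}\omega_l^{-d/2}\,dZ$. In particular, $u_d\ge-C\varepsilon$.

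Take $\alpha=d/2$. By (F2), each non-leading weight contributes $\int_\varepsilon^2d\omega/\omega=O(\log(1/\varepsilon))$. Split the $t_j$ into dyadic classes, of which there are $\varepsilon^{o(1)}$.

In spectral coordinates, $d\Delta$ has density proportional to $\prod_{i<j}|u_i-u_j|$. So the matrices in one class have volume $\lesssim\prod_jt_j^{2(d-j+1)}$. Apply Lemma B.1 to each cluster, and recall that the numbers $m$ add up to $r$. Up to logarithms, one class contributes at most
$$
\varepsilon^{K(d+1)+Kd(d+1)/2}\prod_jt_j^{\,r-K(d+1)+2(d-j+1)}
=\varepsilon^{1+D+rd/2}\prod_{j=1}^d\Big(\frac{t_j}{\sqrt\varepsilon}\Big)^{r-\kappa-2(j-1)}.\tag{2}
$$

*Part 2.* Give each cluster at least $q$ non-leading components, with weights in a fixed small interval $[c,2c]$. Take $u_1,\dots,u_q\asymp\varepsilon^{2/3}$ and $u_{q+1},\dots,u_d\asymp\varepsilon$, in separated intervals and as in the converse of Lemma B.1. Every step above is then also a lower bound, for any $\alpha$.

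All displacements are $O(\varepsilon^{1/3})$, so the remaining terms of $R$ are $O(\varepsilon)$. Evaluating (2) gives the stated bound on $e(\alpha)$.

If $r>\kappa$, then $r\ge K$, so $q=1$ is admissible. If $K=1$, the choice $q=\min(d,r)$ gives $e(\alpha)\le rd/3$. Lemma A.3(1) gives the posterior statements.

*Part 1.* If $r\le\kappa$, every exponent in the last product of (2) is nonpositive. Hence $Q_{d/2}(\Omega_\varepsilon)\le\varepsilon^{1+D+rd/2+o(1)}$.

For $\alpha\ge d/2$, we have $Q_\alpha\lesssim Q_{d/2}$. For $\alpha<d/2$, (F1) and (F2) give
$$
Q_\alpha(\Omega_\varepsilon)\lesssim\varepsilon^{-r(d/2-\alpha)}\,Q_{d/2}(\Omega_{C\varepsilon}).
$$
The matching lower bounds are (F3) and part 2 with $q=0$. Lemma A.3 completes the proof. ∎

### B.3 Cubature, and proof of part 3 of Theorem 2.1

**Lemma B.2.** *Let $J\ge2$. Suppose a cubature rule for $N(0,I_d)$ has $s$ nodes and positive weights, and is exact in degrees below $J$. Suppose also that the map from weights and nodes to these moments is a submersion at the rule. If $r\ge K(s-1)$, then*
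$$
e(\alpha)\le\frac{rd}J-\Big(1-\frac2J\Big)\frac{d(d+1)}2+K\sum_{2\le|\beta|<J}\Big(1-\frac{|\beta|}J\Big).
$$

*Proof.* Put $t=\varepsilon^{1/J}$. Take $t^2I\preceq\Delta\preceq2t^2I$, a set of volume $\asymp t^{d(d+1)}$, and write $\delta_l=\Delta^{1/2}x_l$.

Give each cluster $s$ components near the rule, with weights multiplied by $\pi_k$. Give any further components weights in a fixed small interval $[c,2c]$ and $|x_l|\le1$.

We require each moment of the $x_l$ of degree $|\beta|<J$ to be within $\varepsilon/t^{|\beta|}$ of $\pi_k$ times its Gaussian value. By the submersion property, this holds on a set of measure $\gtrsim\prod_{|\beta|<J}\varepsilon/t^{|\beta|}$ in each cluster.

Exactness forces $J\le2s\le2L$, so the other terms of $R$ are $O(t^J)=O(\varepsilon)$. Therefore
$$
Q_\alpha(\Omega_{C\varepsilon})\gtrsim t^{d(d+1)+Ld}\prod_{|\beta|<J}(\varepsilon/t^{|\beta|})^K,
$$
which is the claim. ∎

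Apply the lemma to the product Gauss–Hermite rule with $J$ nodes on each axis. No nonzero polynomial of degree below $J$ vanishes on this grid, so the weights alone give a submersion. If $r\ge KJ^{d+1}$, we obtain
$$
e(\alpha)\le rd/J+KJ^d\le r(d+1)/J.
$$
Lemma A.3(1) gives part 3. ∎

## C Proofs for the univariate model

Here $1+D=2K+1$. In a given cluster, write $m_j=\sum_{l\in C_k}\omega_l\delta_l^j$.

### C.1 Configurations attaining the three costs

The bound $e(\alpha)\le r\alpha$ is (F3).

*The cost $\gamma$.* Let $J$ be the smallest minimizer of $\gamma_J$, and put $s=\lceil J/2\rceil$. If $J\ge3$, then $\gamma_J<\gamma_{J-1}$, which means $r+K+2>KJ(J-1)/2$. This implies $r\ge K(s-1)$, an inequality that is trivial for $J=2$.

The $s$-point Gauss–Hermite rule is exact up to degree $2s-1$. The Jacobian of $(m_0,\dots,m_{2s-1})$ in the weights and nodes is
$$
\pm\prod_l\omega_l\prod_{i<l}(\delta_l-\delta_i)^4\ne0.\tag{3}
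$$
Lemma B.2 now gives $e(\alpha)\le\gamma_J=\gamma$.

*The cost $\tau$.* Let $r\ge2K$ and take $\Delta/\varepsilon^{2/3}\in[1,1+c]$, with $c$ small. In $K-1$ clusters, use two components as in Lemma B.2 with $J=3$. Each such cluster contributes $\varepsilon^{8/3}$.

The last cluster has a leading component and $m=r-K+1\ge2$ others. For these others, put $\omega_l=\varepsilon^{1/3}w_l$ and $\delta_l=\varepsilon^{1/6}y_l$. Require
$$
\sum_lw_ly_l^2=\pi_k\Delta\,\varepsilon^{-2/3}+O(\varepsilon^{1/3}),\qquad \sum_lw_ly_l^3=O(\varepsilon^{1/6}).
$$
These two sums define a submersion near a solution with $w_l>0$ and $y_l=\pm1$. The admissible $(w,y)$ therefore have measure $\gtrsim\varepsilon^{1/2}$.

The leading component fixes $m_0$ and $m_1$, and contributes $\varepsilon^2$. Its displacement is $O(\varepsilon^{1/2})$. Since $\sum_l\omega_l\delta_l^4=O(\varepsilon)$, we have $R=O(\varepsilon)$. The total exponent is
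$$
\tfrac23+\tfrac83(K-1)+\tfrac52+m\big(\tfrac\alpha3+\tfrac16\big)=2K+1+\tau(\alpha).
$$

### C.2 An upper bound on the prior mass

By (F2), assume that all weights are at least $\varepsilon$. The constraint on $m_2$ gives $\Delta\ge-C\varepsilon$. Fix a large constant $A$.

First suppose $\Delta\le A\varepsilon$. The leading components and $\Delta$ contribute $\varepsilon^{2K+1}$. Every other component satisfies $\omega\delta^2\lesssim\varepsilon$, and so contributes at most $\varepsilon^{\min(\alpha,1/2)+o(1)}$. This region has cost at least $\min(r\alpha,\gamma_2)$.

Otherwise put $t=\sqrt\Delta$, and let $s\ge2$ be the largest integer with $t^{2s-2}\ge A\varepsilon$. Since $t^{2L}\le\varepsilon$, we have $s\le L$. Put $X_l=\max(|\delta_l|,t)$. The constraints on $m_0$, $m_{2s-2}$ and $m_{2s}$ give
$$
\omega_lX_l^j\lesssim t^j\quad(0\le j\le2s-2),\qquad\omega_lX_l^{2s}\lesssim\varepsilon.\tag{4}
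$$

**A nondegenerate subset in each cluster.** For $j\le2s-2$, the ratio $m_j/(\pi_kt^j)$ is within $O(1/A)$ of the standard normal moment. Hence $\det(m_{i+j})_{0\le i,j<s}\asymp t^{s(s-1)}$. By the Cauchy–Binet formula, the cluster has $s$ components, labelled so that $X_1\le\dots\le X_s$, with
$$
\prod_{l\le s}\omega_l\prod_{i<l\le s}(\delta_l-\delta_i)^2\gtrsim t^{s(s-1)}.\tag{5}
$$
The left side is $\lesssim\prod_l\omega_lX_l^{2l-2}$. By (4), it follows that $\omega_lX_l^{2l-2}\asymp t^{2l-2}$ for each $l\le s$. In particular $\omega_1\asymp1$, and then $X_1\asymp t$ by (4). We take component 1 as the leading component.

**Minors.** Consider the matrix with rows indexed by $j$ and columns $\omega_l\,\partial m_j/\partial\omega_l$ and $X_l\,\partial m_j/\partial\delta_l$. The following minors are confluent Vandermonde determinants, and we bound their absolute values.

(a) Take rows $0,\dots,2s-1$ and both columns of components $1,\dots,s$. By (3) and (5), the minor is
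$$
\gtrsim t^{2s(s-1)}\prod_{l\le s}X_l\ \ge\ \prod_{j\le2s-1}t^j .
$$

(b) Delete the last row and the $\delta_s$ column. This divides the minor by $\omega_sX_s\prod_{i<s}(\delta_s-\delta_i)^2\lesssim X_s\,t^{2s-2}$. The new minor is therefore $\gtrsim\prod_{j\le2s-2}t^j$.

(c) If $s=2$, some minor on rows $0,\dots,3$ is $\gtrsim t^3M$, where $M=\max_{l\in C_k}\omega_lX_l^3$. Indeed, let $l$ attain $M$, and let $C'$ be a large constant.

- If $X_l\le C'X_2$, then $M\lesssim t^2X_2$ by (4), and (a) suffices.
- Otherwise, use the columns of $\omega_1,\delta_1,\omega_2,\omega_l$. By (5), their minor is
$$
\omega_1^2X_1\,\omega_2(\delta_2-\delta_1)^2\,\omega_l(\delta_l-\delta_1)^2\,|\delta_l-\delta_2|\gtrsim t^3M .
$$

**Volumes.** We use the following elementary fact. Take a box with sides $\ell_i$ and a polynomial map $F$ to $\mathbb R^p$ of bounded degree. Consider the points at which $F$ lies in a given cube of side $2\varepsilon$ and some $p\times p$ minor of $(\ell_i\partial_iF_j)$ is at least $H$ in absolute value. Their volume is $\lesssim\varepsilon^p\prod_i\ell_i/H$.

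To prove this, split the points according to the minor, fix the other coordinates, and change variables. Bézout's theorem bounds the number of nondegenerate preimages.

Now split the parameters into $\varepsilon^{o(1)}$ dyadic classes, with fixed clusters and fixed $s$. In a class, write
$$
t\asymp\varepsilon^b,\qquad\omega_l\asymp\varepsilon^{a_l},\qquad X_l\asymp\varepsilon^{x_l}.
$$
For fixed $\Delta$, apply the fact to each cluster, using the best of (a), (b) and (c). Cluster $k$ contributes the exponent
$$
\sum_{l\in C_k}(\alpha a_l+x_l)+\sum_{j=0}^{2s-2}(1-jb)+z_k,
$$
where
$$
z_k=(1-(2s-1)b)_+\ \text{ if } s\ge3,\qquad z_k=\max_{l\in C_k}(1-a_l-3x_l)_+\ \text{ if } s=2 .
$$

Integrating over $\Delta$ adds $2b$ to the exponent. The class therefore has $Q_\alpha$-measure at most $\varepsilon^{2K+1+E+o(1)}$, where
$$
E=\sum_{l\text{ non-leading}}(\alpha a_l+x_l)+(K-1)(1-2b)+K\sum_{j=3}^{2s-2}(1-jb)+\sum_kz_k .\tag{6}
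$$

By (4), up to errors $O(1/\log(1/\varepsilon))$, the exponents satisfy $\frac1{2s}\le b\le\frac1{2s-2}$ and
$$
0\le x_l\le b,\qquad a_l+(2s-2)x_l\ge(2s-2)b,\qquad a_l+2s\,x_l\ge1 .\tag{7}
$$
Leading components have $(a_l,x_l)=(0,b)$. If $s=2$, each cluster also has a *second* component with $a_l+2x_l=2b$. All exponents are bounded, so by compactness it suffices to minimize $E$ under the exact constraints.

### C.3 Minimization, and proof of Theorem 2.2

Put
$$
c(b)=(K-1)(1-2b)+K\sum_{j\ge3}(1-jb)_+ .
$$
The function $rb+c(b)$ is piecewise linear on $(0,1/2]$, with value $\gamma_J$ at each breakpoint $b=1/J$. It is therefore at least $\gamma$.

**The case $s\ge3$.** Here $E=\sum(\alpha a_l+x_l)+c(b)$. Let $x_0=(1-(2s-2)b)/2\in[0,1/(2s)]$. Under (7), the minimum of $\alpha a+x$ is attained at one of the vertices
$$
(0,b),\qquad(1,0),\qquad(1-2sx_0,\ x_0).
$$
The first gives $E\ge\gamma$, and the second gives $E\ge r\alpha$.

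For the third, use the identity
$$
1-jb=(2s-j)x_0+(2s-2-j)(b-x_0).
$$
For $j\le2s-1$, its last term is negative only when $j=2s-1$. That term is cancelled by the one with $j=2s-3\ge3$, which has the same coefficient $K$ in $c(b)$. Hence $c(b)\ge2sx_0\,c(1/(2s))$, and
$$
E\ge(1-2sx_0)\,r\alpha+2sx_0\,\gamma_{2s}\ge\min(r\alpha,\gamma).
$$

**The case $s=2$.** If $\alpha\ge1/2$, then (7) gives $\alpha a_l+x_l\ge b$, so $E\ge rb+c(b)\ge\gamma$. If $\alpha\le1/4$, it gives $\alpha a_l+x_l\ge\alpha$, so $E\ge r\alpha$.

Now let $1/4<\alpha<1/2$. Averaging the last two inequalities in (7) shows that
$$
(1-3b)_+\le z_k\le\tfrac12-b.\tag{8}
$$
We use the two identities
$$
\alpha a+x=(3\alpha-1)(a+2x)+(1-2\alpha)(a+3x)=(4\alpha-1)(a+3x)+(1-3\alpha)(a+4x).
$$
Every component of cluster $k$ has $a+3x\ge1-z_k$.

For second components, and for all components when $\alpha\ge1/3$, the first identity bounds $\alpha a+x$ from below by
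$$
\psi=2b(3\alpha-1)+(1-2\alpha)(1-z_k).
$$
For the remaining components, $\alpha<1/3$, and the second identity gives the lower bound
$$
\chi=\alpha-(4\alpha-1)z_k .
$$

Substituting in (6) bounds $E$ from below by an affine function of $(b,z_1,\dots,z_K)$ on the polytope (8). We check its vertices.

- At $b=1/4$, all $z_k=1/4$ and $\psi=\chi=1/4$. The value is $\gamma_4$.
- At $b=1/2$, all $z_k=0$ and $\psi=\chi=\alpha$. The value is $r\alpha$.
- At $b=1/3$, each $z_k$ is $0$ or $1/6$. If $z_k=0$, then $\psi=1/3$ and $\chi=\alpha$. If $z_k=1/6$, then $\psi=\chi=\sigma$, where $\sigma=(1+2\alpha)/6<\min(\alpha,1/3)$.

Consider the last type of vertex, and let $h$ be the number of clusters with $z_k=1/6$. If $h=0$, the value is at least $\min(r\alpha,\gamma_3)$. If $h\ge1$, then $\sigma+1/6>1/3$ shows that the value is at least
$$
\frac{K-1}3+(r-K)\sigma+h\Big(\sigma+\frac16\Big)+\frac{K-h}3\ \ge\ \frac{r+3K-2}6+\frac{\alpha(r-K+1)}3 .\tag{9}
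$$
The value equals the right side of (9) only if $h=1$ and every other cluster has exactly two components.

For $r\ge2K$, the right side is $\tau(\alpha)$. For $r<2K$, it exceeds $r\alpha$ by at least $(2K-1-r)/6\ge0$.

Thus $E\ge\min\{r\alpha,\tau(\alpha),\gamma\}$ in every class. Together with Section C.1, this proves Theorem 2.2. ∎

### C.4 Proof of Theorem 2.3

By Theorem 2.2, $e(\alpha)=r\alpha$ exactly when $\alpha\le\alpha^*$. Here we use that, for $r<2K$, the second term in $\alpha^*$ is at least $1/2\ge\gamma/r$. Part 1 follows from Lemma A.3(1) and (2).

Under the assumption of part 3, $e$ is constant near $\alpha$, so Lemma A.3(3) applies.

For part 2, Section C.3 shows that $E=\tau(\alpha)<\min(r\alpha,\gamma)$ forces $s=2$, $1/4<\alpha<1/2$ and $b=1/3$. It also forces one cluster with $z_k=1/6$ and $r-K+1$ non-leading components. Every other cluster has $z_k=0$ and two components, and all the bounds $\psi$ and $\chi$ are attained.

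In the large cluster, the non-leading components therefore satisfy $a_l+3x_l=5/6$. Combined with $a_l+2x_l\ge2/3$ and $a_l+4x_l\ge1$, this gives $(a_l,x_l)=(1/3,1/6)$. In the other clusters, $a_l+2x_l=2/3$ and $a_l+3x_l=1$ give $(a_l,x_l)=(0,1/3)$.

By compactness, for every $\eta>0$ there is $c>0$ such that all classes at distance at least $\eta$ from these configurations have cost at least $\tau(\alpha)+c$. This includes the region $\Delta\le A\varepsilon$ and, by (F2), the points with a weight below $\varepsilon$.

Apply Lemma A.2 with $\varepsilon=n^{-1/2+\xi}$ and $\xi$ small. The orders $\varepsilon^{1/3}$ for the small weights, $\varepsilon^{1/6}$ for their displacements and $\varepsilon^{2/3}$ for $\Delta$ give the stated rates. ∎
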